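\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\Ex}{\mathbf{E}}

\title{A Short Proof of Polynomial Savings\\ for Learning Depth-$3$ Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fatehpuria, Patel and Servedio \cite{CFPS26} recently showed that depth-three
circuits of size $n^\gamma$ can be learned in the online mistake-bound model by a
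randomized algorithm with running time
\[
2^{n-\Omega(n/\gamma)}.
\]
We give a short proof of this theorem, with the same dependence on $\gamma$. The
algorithm is deterministic: it is a single Perceptron that also remembers its
counterexamples.

The proof needs no random restriction, random walk or approximating polynomial. Its
main step concerns the probability that a $p$-random set meets every member of a
family of sets of size at most $k$. As a polynomial in $p$, this probability stays
bounded by $1$ in a complex neighborhood of $[0,1/4]$ of width $\Omega(1/k)$. This
lets us use the three-circles theorem to pass from CNFs that ignore many variables to
arbitrary CNFs of width $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Which Boolean circuits can be learned faster than their truth tables can be
memorized? When nothing is assumed about the source of the examples, as in the PAC
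model \cite{Val84} and the more demanding online mistake-bound model \cite{Lit88},
what is known depends sharply on depth. Polynomial-size DNF formulas can be learned
in time $2^{\tilde O(n^{1/3})}$ \cite{KS04}, while for depth three we know of no
$2^{o(n)}$-time algorithm. Servedio and Tan \cite{ST17} proposed asking instead how
much can be saved in the exponent, and they learned polynomial-size depth-three
circuits in time $2^{n-\Omega(n/\log n)}$. Chen, Fatehpuria, Patel and Servedio
\cite{CFPS26} obtained the first savings linear in $n$, namely time
$2^{n-\Omega(n/\gamma)}$ for size $n^\gamma$. Theirs is the only earlier proof of
this bound that we know.

\medskip
\noindent{\bf Prior work: The approach of \cite{CFPS26}.}
Their algorithm picks a random set of live variables and splits it into blocks of size
$O(\gamma)$. For each assignment to the other variables it runs a copy of Perceptron,
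whose features indicate assignments to unions of blocks. The analysis has three parts.
\begin{enumerate}
\item A CNF of width $O(\gamma\log n)$ is approximated pointwise by a linear form in
these features. The form comes from applying a Chebyshev polynomial to a killed random
walk on the Johnson graph, and both its error and its coefficients must be bounded.
\item Wider clauses are handled by a greedily built ``width-reducing set'' in each
subcube. An exponential moment of its size is bounded by summing over the possible
runs of the greedy procedure.
\item A linear separator is constructed in each subcube, with a norm that depends on
the size of that set. The resulting mistake bounds are added up using the moment bound.
\end{enumerate}

\subsection{Our main result: A simpler proof, with a deterministic algorithm}

\begin{theorem}\label{thm:main}
Fix $\gamma\ge1$. There is a deterministic online mistake-bound algorithm that, for
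all sufficiently large $n$, learns every $F:\zo^n\to\zo$ having a depth-three circuit
of size at most $n^\gamma$ in time at most
\[
2^{n-c_\gamma n},\qquad\text{where } c_\gamma=\frac{1}{5000\gamma}.
\]
\end{theorem}

\begin{remark}
This is the strong form, $c_\gamma=\Omega(1/\gamma)$, of the main theorem of
\cite{CFPS26}, without its failure probability. The only outside result in the proof
is Hadamard's three-circles theorem. We bypass the approximate degree bound of
\cite{CFPS26}, which is of independent interest, and do not reprove it.
\end{remark}

From \cite{CFPS26} we keep the use of Perceptron over sparse block indicator features,
and the plan of reducing to CNFs of width $O(\gamma\log n)$. The difference is that we
never construct a separator. We suppose that the algorithm has received very many
counterexamples, and find a set of them on which no small CNF correlates with the
labels. For a depth-three target this is impossible.

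\medskip
\noindent{\bf The central tool: Hiding blocks from a width-$k$ CNF.}
To \emph{hide} a block of variables from a CNF is to delete all clauses that meet the
block. Theorem~\ref{thm:hide} says, roughly, that if a CNF of width $O(\gamma\log n)$
has correlation $1/\poly(n)$ with some labels, then an $\Omega(1/\gamma)$ fraction of
its $m$ blocks can be hidden while keeping correlation $2^{-m}$. This takes the place
of part~1 above.

\medskip
\noindent{\bf The full result.}
Part~2 is replaced by choosing one subcube that maximizes a weighted count of the
counterexamples (Lemma~\ref{lem:subcube}). Part~3 is replaced by one use of the
Cauchy--Schwarz inequality (Lemma~\ref{lem:balanced}). The complete proof is in
Sections~\ref{sec:hide} and~\ref{sec:learn}.

\section{Technical Overview}\label{sec:overview}

\subsection{Hiding blocks from width-$k$ CNFs (Theorem~\ref{thm:hide})}

{\bf Our approach:} Hide each block independently with probability $p$, and let $G(p)$
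be the expected correlation of the resulting CNF with the labels. This is a polynomial
in $p$, and we want to bound $G(0)$. If hiding many blocks always destroys the
correlation, then $|G|\le2^{-\Omega_\gamma(n)}$ near a point $\delta=\Theta(1/\gamma)$.
A short induction shows that $|G|\le1$ at all \emph{complex} points within distance
$1/(2k)$ of $[0,\delta]$. The three-circles theorem then lets us move a distance
$1/(8k)$ toward $0$ at the price of taking the square root of our bound. We can afford
$\frac12\log n$ such moves, since they leave a bound of $2^{-\Omega_\gamma(\sqrt n)}$.
Together they cover a distance $\Theta(\log n/k)=\Theta(1/\gamma)$, and this is the
source of the savings.

\medskip
\noindent{\bf Background:} Moitra and Saks \cite{MS13} used the three-circles theorem
to undo random erasures in population recovery; see \cite{DOS17,PSW17} for sharper
versions. Applying it along a chain of discs is the classical method of propagation of
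smallness. Our induction follows the standard branching algorithm for hitting sets,
and its conclusion is similar in spirit to the bounds of Mansour \cite{Man95} and Tal
\cite{Tal17} on the Fourier growth of width-$k$ formulas.

\subsection{The full result: learning in time $2^{n-\Omega(n/\gamma)}$}

The weights of Perceptron grow slowly, as in the usual convergence proof \cite{Nov62}.
With our features, this means that the labels on a large set $X$ of counterexamples
are nearly uncorrelated with every function that ignores many blocks.
Theorem~\ref{thm:hide} extends this to all narrow CNFs. To handle wide clauses we
restrict $X$ to a subcube in which no partial assignment is too popular, so that wide
clauses are almost never false. This is the familiar device for finding a
blockwise-dense or spread subfamily \cite{GLMWZ16,ALWZ21}. Finally, the discriminator
argument of Hajnal et al.\ \cite{HMPST93} shows that on every set of inputs, an OR of
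few CNFs correlates with one of those CNFs or with a constant.

\section{Preliminaries}\label{sec:prelims}

Logarithms are in base two. Circuits have AND and OR gates of unbounded fan-in, with
literals as inputs, and their size is the number of gates. CNFs take values in $\zo$,
and the CNF with no clauses is the constant $1$. For real functions on $\zo^n$ we write
$\ip{\psi}{g}=\sum_x\psi(x)g(x)$. A \emph{subcube} $Q$ is the set of inputs that extend
a partial assignment, and $\codim(Q)$ is the number of variables it fixes. A
\emph{$p$-random} subset of $[m]$ contains each element independently with
probability $p$.

\subsection{The learning model: online mistake-bound learning}

The learner holds a hypothesis $h:\zo^n\to\zo$. As long as $h$ differs from the target
$F$, an adversary supplies a \emph{counterexample} $x$ with $h(x)\ne F(x)$, and the
learner updates $h$. Each such trial is charged the time to evaluate $h$ on an input
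and the time to update it. The running time is the worst-case total charge. As in
\cite[Section~6.5]{CFPS26}, our hypothesis is stored in a dictionary data structure.

\subsection{The three-circles theorem}

For a complex polynomial $G$, let $M_G(t,\rho)$ be the maximum of $|G(p)|$ over the disc
$\{p\in\mathbb C:|p-t|\le\rho\}$. Hadamard's theorem says that $\log M_G(t,\rho)$ is a
convex function of $\log\rho$. We need one case.

\begin{theorem}[Hadamard; see {\cite[Section~5.3]{Tit39}}]\label{thm:circles}
For every polynomial $G$, every $t\in\mathbb C$ and every $\rho>0$,
\[
M_G(t,2\rho)^2\le M_G(t,\rho)\cdot M_G(t,4\rho).
\]
\end{theorem}

\section{Hiding Blocks from Width-$k$ CNFs}\label{sec:hide}

Let $k,m,r$ be positive integers, and let $B_1,\dots,B_m$ be disjoint sets of variables,
called \emph{blocks}. They need not cover all the variables. For a CNF $g$ and
$R\subseteq[m]$, let $g_R$ be the CNF obtained by deleting every clause that meets a
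block $B_i$ with $i\in R$. Thus $g_\emptyset=g$, and $g_R$ does not depend on the
blocks indexed by $R$. This section proves the following.

\begin{theorem}\label{thm:hide}
Let $g$ be a CNF in which every clause meets at most $k$ blocks. Let
$\psi:\zo^n\to\mathbb R$ satisfy $\sum_x|\psi(x)|\le1$, and suppose that
$|\ip{\psi}{g_R}|\le2^{-m}$ whenever $|R|\ge r$. Then for every integer $j$ with
$\max\{9,\,24kr/m\}\le j\le2k$,
\[
|\ip{\psi}{g}|\le(2/e)^{r/2^j}.
\]
\end{theorem}

Say that $R$ \emph{hits} a family $\calH$ of subsets of $[m]$ if it meets every member
of $\calH$. Let $a_\calH(p)$ be the probability that a $p$-random set $\bR$ hits
$\calH$. This is a polynomial in $p$, so it is defined for all complex $p$. Any
polynomial identity that we derive for probabilities in $[0,1]$ remains true over
$\mathbb C$.

\begin{lemma}\label{lem:hitting}
Suppose that every member of $\calH$ has size at most $k$. Then $|a_\calH(p)|\le1$ for
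every $p\in\mathbb C$ within distance $1/(2k)$ of the interval $[0,1/4]$.
\end{lemma}

\begin{proof}
We first show, by induction on $|\calH|$, that
\begin{equation}\label{eq:disc}
|a_\calH(q)|\le1\qquad\text{whenever }|q|\le 2/(3k).
\end{equation}
If $\calH$ is empty then $a_\calH=1$. Otherwise take a member $\{v_1,\dots,v_\ell\}$,
where $0\le\ell\le k$. A set that hits $\calH$ must contain some $v_i$. Given that
$v_i$ is the first of these elements in $\bR$, the set $\bR$ hits $\calH$ exactly when
it hits
\[
\calH_i:=\bigl\{E\setminus\{v_1,\dots,v_{i-1}\}\ :\ E\in\calH,\ v_i\notin E\bigr\}.
\]
This family has fewer members than $\calH$, and they avoid $v_1,\dots,v_i$. Hence
$a_\calH(q)=\sum_{i=1}^{\ell}q(1-q)^{i-1}a_{\calH_i}(q)$, and by induction
\[
|a_\calH(q)|\le\sum_{i=1}^{k}|q|(1+|q|)^{i-1}=(1+|q|)^k-1\le e^{2/3}-1<1.
\]

Now let $t\in[0,1/4]$ and $|p-t|\le1/(2k)$. Then $p=t+(1-t)q$ with $|q|\le2/(3k)$. For
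real $q\in[0,1]$, the union of a $t$-random set $\bT$ and an independent $q$-random set
is $(t+(1-t)q)$-random. Conditioning on $\bT$ gives the following identity of
polynomials in $q$:
\[
a_\calH\bigl(t+(1-t)q\bigr)=\Ex_{\bT}\bigl[a_{\{E\in\calH\,:\,E\cap\bT=\emptyset\}}(q)\bigr].
\]
By \eqref{eq:disc}, at our value of $q$ the right side is an average of numbers of
modulus at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hide}]
Set $\rho:=1/(8k)$ and $\delta:=j\rho$. The conditions on $j$ say that
$\rho\le\delta/9$, that $\delta m\ge3r$, and that $\delta\le1/4$. Define
\[
G(p):=\sum_{R\subseteq[m]}p^{|R|}(1-p)^{m-|R|}\,\ip{\psi}{g_R},
\qquad\text{so that } G(0)=\ip{\psi}{g}.
\]

\emph{$G$ is bounded near $[0,\delta]$.} Given $x$, form a family $\calH_x$ by taking,
for each clause of $g$ that $x$ falsifies, the set of indices of the blocks that the
clause meets. Then $g_R(x)=1$ exactly when $R$ hits $\calH_x$. Therefore
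$G(p)=\sum_x\psi(x)\,a_{\calH_x}(p)$, and Lemma~\ref{lem:hitting} gives
\begin{equation}\label{eq:bounded}
M_G(t,4\rho)\le1\qquad\text{for all }t\in[0,\delta].
\end{equation}

\emph{$G$ is small near $\delta$.} We have $|\ip{\psi}{g_R}|\le2^{r-|R|}$ for every $R$.
This is trivial if $|R|<r$, and follows from the hypothesis otherwise. If
$|p-\delta|\le\rho$ then $|1-p|+|p|/2\le1-\delta/2+3\rho/2\le1-\delta/3$, so the
binomial theorem gives
\begin{equation}\label{eq:small}
|G(p)|\le2^r\bigl(|1-p|+|p|/2\bigr)^m\le2^re^{-\delta m/3}\le(2/e)^r.
\end{equation}

\emph{Moving from $\delta$ to $0$.} The disc of radius $\rho$ about $t-\rho$ lies in the
disc of radius $2\rho$ about $t$. So for $t\in[0,\delta]$, Theorem~\ref{thm:circles}
and \eqref{eq:bounded} give
\[
M_G(t-\rho,\rho)\le M_G(t,2\rho)\le M_G(t,\rho)^{1/2}.
\]
Applying this for $t=j\rho,(j-1)\rho,\dots,\rho$ and then using \eqref{eq:small}, we get
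$|G(0)|\le M_G(\delta,\rho)^{1/2^j}\le(2/e)^{r/2^j}$.
\end{proof}

\section{Learning Depth-$3$ Circuits in Time $2^{n-\Omega(n/\gamma)}$}\label{sec:learn}

\subsection{The algorithm and its parameters}

Throughout, $\gamma$ is fixed and $n$ is sufficiently large. Set
\[
b:=\lceil1000\gamma\rceil,\qquad
m:=\Bigl\lfloor\frac{n}{2b}\Bigr\rfloor,\qquad
r:=\Bigl\lceil\frac{4m}{b}\Bigr\rceil,\qquad
N:=\binom{2m}{r}.
\]
Since $(4/b)\log(eb/2)<1/20$ for $b\ge1000$, we have
\begin{equation}\label{eq:N}
N\le(2em/r)^r\le(eb/2)^{4m/b+1}\le2^{m/16}.
\end{equation}
Fix any $2m$ disjoint blocks of $b$ variables each. For a set $R$ of $r$ blocks, let
$x_{-R}\in\zo^{n-br}$ be the input $x$ with those blocks erased. Write
$y(x):=2F(x)-1\in\{-1,1\}$ for the label of $x$.

The algorithm stores the set $X$ of counterexamples received so far, with their labels.
For each of the $N$ sets $R$ of $r$ blocks it also keeps a table
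$w_R:\zo^{n-br}\to\mathbb Z$, initially zero.
\begin{itemize}
\item {\bf Hypothesis.} If $x\in X$, output the stored value of $F(x)$. Otherwise output
$1$ if $\sum_Rw_R(x_{-R})\ge0$, and $0$ if not.
\item {\bf Update.} Given a counterexample $x$, insert it into $X$ and add $y(x)$ to
$w_R(x_{-R})$ for every $R$.
\end{itemize}
No counterexample can occur twice, so $|X|$ is the number of trials so far. We keep $X$
and the table entries that have been touched in binary tries, so a trial takes time
$N\cdot\poly(n)$. It remains to show that $|X|$ stays below $2^{n-m/2}$.

\subsection{Functions that ignore $r$ blocks}

\begin{lemma}\label{lem:balanced}
If $u:\zo^n\to\zo$ does not depend on the variables in some $r$ blocks, then at all
times
\[
\Bigl|\sum_{x\in X}y(x)u(x)\Bigr|\le\sqrt{2^{n-br}\,N\,|X|}.
\]
\end{lemma}

\begin{proof}
A counterexample $x$ satisfies $y(x)\sum_Rw_R(x_{-R})\le0$ when it arrives. Its update
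changes $\sum_R\|w_R\|_2^2$ by $2y(x)\sum_Rw_R(x_{-R})+N\le N$. Hence
$\|w_R\|_2^2\le N|X|$ for every $R$. Now write $u(x)=u'(x_{-R})$ for a suitable $R$. The
entry $w_R(z)$ is the sum of the labels of those $x\in X$ with $x_{-R}=z$, so the sum
in the lemma equals $\sum_{z\in\zo^{n-br}}w_R(z)u'(z)$. Apply Cauchy--Schwarz.
\end{proof}

\subsection{A subcube on which wide clauses are rarely false}

\begin{lemma}\label{lem:subcube}
If $|X|\ge2^{n-m/2}$, then there is a subcube $Q$ such that
\begin{itemize}
\item[(a)] $\codim(Q)\le m$ and $|X\cap Q|\ge2^{-m/2}|X|$; and
\item[(b)] for every $k$, a clause with at least $k$ variables not fixed by $Q$ is false
on at most a $2^{-k/2}$ fraction of $X\cap Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $Q$ to maximize $2^{\codim(Q)/2}|X\cap Q|$, and let $d=\codim(Q)$. Comparing $Q$
with the whole cube gives $|X|\le2^{d/2}|X\cap Q|\le2^{n-d/2}$, which implies (a). For
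(b), the points of $Q$ that falsify the clause lie in a subcube $Q'$ of codimension
$d+k$, and $|X\cap Q'|\le2^{-k/2}|X\cap Q|$ by maximality.
\end{proof}

\subsection{A set on which no small CNF correlates with the target}

Let $s:=\lceil3n^\gamma\rceil$. The next statement holds for an arbitrary target $F$.

\begin{proposition}\label{prop:uncorrelated}
If $|X|\ge2^{n-m/2}$ at some time, then there is a nonempty set $X'\subseteq X$ such
that every CNF $g$ with at most $s$ clauses satisfies
\[
\Bigl|\Ex_{x\in X'}\bigl[y(x)g(x)\bigr]\Bigr|\le2s^{-3/2}.
\]
\end{proposition}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:subcube} and put $X':=X\cap Q$. Let $\psi$ equal $y/|X'|$
on $X'$ and $0$ elsewhere, so that our task is to bound $|\ip{\psi}{g}|$. Since $Q$ fixes
at most $m$ variables, there are $m$ blocks in which it fixes none. Call them
$B_1,\dots,B_m$.

Let $k:=\lceil5\log s\rceil$, and obtain $g'$ from $g$ by deleting the clauses that meet
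more than $k$ of $B_1,\dots,B_m$. By Lemma~\ref{lem:subcube}(b) and a union bound,
\begin{equation}\label{eq:wide}
|\ip{\psi}{g}-\ip{\psi}{g'}|\le s\,2^{-k/2}\le s^{-3/2}.
\end{equation}

We now apply Theorem~\ref{thm:hide} to $g'$. If $R\subseteq[m]$ has size at least $r$,
then $u:=\mathbf 1_Q\cdot g'_R$ does not depend on the blocks indexed by $R$. By
Lemmas~\ref{lem:balanced} and~\ref{lem:subcube}(a),
\[
|\ip{\psi}{g'_R}|
\le\frac{\sqrt{2^{n-br}N|X|}}{2^{-m/2}|X|}
=2^{m/2}\sqrt{2^{-br}\cdot N\cdot\frac{2^n}{|X|}}
\le2^{m/2}\sqrt{2^{-4m}\cdot2^{m/16}\cdot2^{m/2}}
\le2^{-m}.
\]
Take $j:=\lfloor\frac12\log n\rfloor$. Then $9\le j\le2k$, and since $b\ge1000\gamma$,
\[
\frac{24kr}{m}=\Bigl(\frac{480\gamma}{b}+o(1)\Bigr)\log n\le j.
\]
Theorem~\ref{thm:hide} therefore gives
$|\ip{\psi}{g'}|\le(2/e)^{r/\sqrt n}=2^{-\Omega_\gamma(\sqrt n)}\le s^{-3/2}$. Together
with \eqref{eq:wide}, this proves the proposition.
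\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}

Let $F$ have a depth-three circuit of size at most $n^\gamma$, and suppose first that
its top gate is an OR. Merge adjacent gates of the same type, and regard a literal as a
clause or a CNF where necessary. Since $s\ge n^\gamma+2n$, this writes
$F=\bigvee_ig_i$ as an OR of at most $s$ CNFs, each with at most $s$ clauses. At every
input,
\[
y(x)\Bigl(2\sum_ig_i(x)-1\Bigr)\ge1.
\]
Suppose that $|X|$ ever reaches $2^{n-m/2}$. Average this inequality over the set $X'$
of Proposition~\ref{prop:uncorrelated}, and apply the proposition to each $g_i$ and to
the constant CNF $1$. We get $1\le(2s+1)\cdot2s^{-3/2}$, which is false for large $n$.
If the top gate is an AND, then $1-F$ is an OR of CNFs, and the same argument applies
with $-y$ in place of $y$ in the last display.

So the algorithm receives fewer than $2^{n-m/2}$ counterexamples before its hypothesis
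equals $F$. By \eqref{eq:N} and $m\ge n/(2002\gamma)-1$, its running time is at most
\[
\poly(n)\cdot N\cdot2^{n-m/2}\le\poly(n)\cdot2^{n-7m/16}\le2^{n-n/(5000\gamma)}.
\]
Theorem~\ref{thm:main} follows. \qed

\end{document}
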